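\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{examples}[lemma]{Examples}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\co}{^{\mathrm{co}(H)}}
\newcommand{\YD}{{}^H\mathcal{YD}_A}
\newcommand{\MB}{\mathcal{M}_B}
\newcommand{\s}[1]{_{\langle #1\rangle}}

\begin{document}

\title{A short proof of the affineness criterion for quantum
Yetter-Drinfel'd modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $H$ be a Hopf algebra with bijective antipode over a commutative
ring $k$, and let $A$ be an $H$-bicomodule algebra with quantum
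coinvariants $B$. For $H$ projective over $k$, Menini and Militaru
proved that $-\ot_BA:\MB\to\YD$ is an equivalence whenever a total
quantum integral exists and the canonical map $A\ot_BA\to H\ot A$ is
surjective. We give a short, self-contained proof. It rests on one
observation, used twice: the kernel of a surjective morphism is
generated by coinvariant elements. No splitting of the canonical map,
resolution or descent theorem is needed. The proof also shows that the
projectivity hypothesis can be dropped: $H$ need not even be flat.
\end{abstract}

\section{Introduction}

Cline, Parshall and Scott \cite{CPS} and Oberst \cite{Ob} related the
affineness of a quotient by an affine algebraic group to the exactness
of induction. Doi \cite{Doi} expressed their criterion in terms of total
integrals, and Schneider \cite[Theorem 3.5]{Sch} proved it for
noncommutative comodule algebras. Menini and Militaru then passed from
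relative Hopf modules to the category $\YD$ of quantum Yetter-Drinfel'd
modules, in which $H$ coacts on $A$ from both sides. Their main result
\cite[Theorem 3.15]{MM} reads as follows; the terms are defined in
Sections~\ref{se:prel} and~\ref{se:int}.

\begin{theorem}[Menini--Militaru]\label{th:MM}
Consider a $k$-projective Hopf algebra $H$ whose antipode $S$ is
bijective, and an $H$-bicomodule algebra $A$ with quantum coinvariants
$B$. If there is a total quantum integral $\gamma:H\to\Hom(H,A)$ and
\[
\beta:A\ot_BA\to H\ot A,\qquad
\beta(a\ot_Bb)=\sum S^{-1}(b\s{1})b\s{-1}\ot ab\s{0},
\]
is surjective, then $-\ot_BA:\MB\to\YD$ is an equivalence.
\end{theorem}

The unit of the adjunction between induction and coinvariants is easily
inverted with a trace map. The difficulty lies in the counit
$\beta_M:M\co\ot_BA\to M$, and there are three earlier approaches to
results of this kind.

The proof in \cite{MM} follows Schneider's. Projectivity of $H$ splits
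the lifted canonical map $A\ot A\to H\ot A$. Together with a generator
theorem and a Maschke type theorem, this gives every $M$ a colinearly
split presentation by objects $A\ot V$, with $V$ a $k$-module. The
counit is computed on those objects, and the Five Lemma is applied.

Schauenburg \cite{Scha} found a new proof of Schneider's theorem, which
Schauenburg and Schneider \cite{SS} simplified and placed in the setting
of entwining structures. Here the lifted canonical map is split
colinearly, so that $H\ot A$ becomes a direct summand of $A\ot A$. This
makes $\beta$ bijective and $A$ relative projective over $B$. To reach
the equivalence one still needs a structure theorem, such as faithfully
flat descent. For related results see \cite{Br} and \cite{ABM}; the
introduction of \cite{ABM} explains how a section of the lifted
canonical map underlies all of these proofs.

B\"ohm and Vercruysse \cite{BV} do without projectivity of the coring by
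using Morita theory over firm rings. Their theorem concerns coseparable
corings. In our setting this requires $\gamma$ to satisfy the additional
centralizing condition of \cite{CIMZ}, so it does not cover
Theorem~\ref{th:MM} (see Examples~\ref{ex}).

We work directly with elements of $M$. Proposition~\ref{pr:ker} says
that
\begin{quote}
\emph{the kernel of a surjective morphism in $\YD$ is generated, as an
$A$-module, by coinvariant elements.}
\end{quote}
For the morphism $M\to0$, this is the surjectivity of $\beta_M$. For
$\beta_M$ itself it gives injectivity, because $\beta_M$ is injective on
coinvariants. The only general fact used is the right exactness of the
tensor product. We thus obtain Theorem~\ref{th:main}, which is
Theorem~\ref{th:MM} with no condition on the $k$-module $H$. We are not
aware of an earlier proof in that generality.

The auxiliary facts are known, and we prove them all.
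Propositions~\ref{pr:lambda} and~\ref{pr:unit} come from \cite{MM} and
have their origin in \cite{Doi}. The extension of a colinear map from
$H$ to $H\ot A$, used in Lemma~\ref{le:ext}, is an idea of Doi; see
\cite[Lemma 2.1]{SS}. It is also behind the generator theorem of
\cite{MM}. Proving a counit bijective by generating a kernel is a
familiar method in the flat case \cite[Section 3]{W}, and right
exactness is used in a similar way in the Morita theory of
\cite[Section 1]{BV}. Our contribution is Proposition~\ref{pr:ker},
where the integral is applied to the elements of a kernel, and the
resulting direct passage to the equivalence.

\section{Preliminary results}\label{se:prel}

We work over an arbitrary commutative ring $k$. Maps are $k$-linear and
$\ot$ means $\ot_k$. We fix a Hopf algebra $H$ with bijective antipode
$S$ and an $H$-bicomodule algebra $A$, that is, an algebra with
commuting left and right $H$-coactions which are algebra maps. We write
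$\Delta(h)=\sum h_{(1)}\ot h_{(2)}$ for the comultiplication,
$\rho_M(m)=\sum m\s{-1}\ot m\s{0}$ for a left coaction, and
$\sum a\s{-1}\ot a\s{0}\ot a\s{1}$ for the result of applying the two
given coactions to $a\in A$. This section recalls the standard
constructions of \cite{CMZ,MM}.

\subsection{Quantum Yetter-Drinfel'd modules}

If $M$ is a right $A$-module, then so is $H\ot M$, with
\begin{equation}\label{eq:act}
(h\ot m)\cdot a=\sum S^{-1}(a\s{1})\,h\,a\s{-1}\ot ma\s{0}.
\end{equation}
If $f$ is $A$-linear, then so is $\Id_H\ot f$. A \emph{quantum
Yetter-Drinfel'd module} is a right $A$-module $M$ with a left
$H$-coaction $\rho_M:M\to H\ot M$ which is $A$-linear for
\eqref{eq:act}. These objects form the category $\YD$. By a
\emph{morphism} we always mean a morphism of $\YD$, that is, an
$A$-linear and $H$-colinear map.

The module $H\ot A$ lies in $\YD$, with coaction $\Delta\ot\Id$. Indeed,
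both $(\Delta\ot\Id)((h\ot b)\cdot a)$ and
$\sum(h_{(1)}\ot(h_{(2)}\ot b))\cdot a$ are equal to
\[
\sum S^{-1}(a\s{2})h_{(1)}a\s{-2}\ot
S^{-1}(a\s{1})h_{(2)}a\s{-1}\ot ba\s{0}.
\]
The module $A$ also lies in $\YD$, with coaction
\[
\tilde\rho(a)=(1_H\ot1_A)\cdot a=\sum S^{-1}(a\s{1})a\s{-1}\ot a\s{0}.
\]
This map is clearly counital and $A$-linear. It is coassociative because
the $A$-linear maps $(\Delta\ot\Id)\tilde\rho$ and
$(\Id\ot\tilde\rho)\tilde\rho$ agree at $1_A$.

\subsection{Coinvariants and the induction functor}

For $M\in\YD$ let $M\co=\{m\in M\mid\rho_M(m)=1_H\ot m\}$ be the set of
\emph{coinvariant} elements. Morphisms preserve coinvariant elements.
The \emph{quantum coinvariants} of $A$ are
$B=\{a\in A\mid\tilde\rho(a)=1_H\ot a\}$. If $m\in M\co$, then
$\rho_M(ma)=(1_H\ot m)\cdot a$, which says that
\begin{equation}\label{eq:lm}
\ell_m:A\to M,\quad a\mapsto ma,\qquad\text{is a morphism.}
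\end{equation}
Hence $M\co B\subseteq M\co$. So $B$ is a subalgebra, and $(-)\co$ is a
functor from $\YD$ to the category $\MB$ of right $B$-modules.

By \eqref{eq:lm}, left multiplications by elements of $B$ are
endomorphisms of $A$ in $\YD$. Therefore, for $N\in\MB$, the right
$A$-module $N\ot_BA$ lies in $\YD$, with coaction
$n\ot_Ba\mapsto\sum S^{-1}(a\s{1})a\s{-1}\ot(n\ot_Ba\s{0})$. We have
natural transformations
\begin{align*}
\eta_N&:N\to(N\ot_BA)\co, & \eta_N(n)&=n\ot_B1_A,\\
\beta_M&:M\co\ot_BA\to M, & \beta_M(m\ot_Ba)&=ma,
\end{align*}
in $\MB$ and $\YD$ respectively; $\beta_M$ is colinear by \eqref{eq:lm}.
Our task is to show that both are bijective.

Finally, the canonical map of Theorem~\ref{th:MM} is
$\beta(a\ot_Bb)=(1_H\ot a)\cdot b$. Its surjectivity therefore means
that \emph{the $A$-module $H\ot A$ is generated by the coinvariant
elements $1_H\ot a$, $a\in A$.}

\section{Total quantum integrals}\label{se:int}

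In the notation \eqref{eq:act}, the definition given in \cite{MM} takes
the following form.

\begin{definition}
A \emph{total quantum integral} is a map $\gamma:H\to\Hom(H,A)$ such
that, for all $g,h\in H$,
\begin{align}
\sum g_{(1)}\ot\gamma(g_{(2)})(h)
 &=\sum(h_{(2)}\ot1_A)\cdot\gamma(g)(h_{(1)}),\label{eq:I1}\\
\sum\gamma(h_{(1)})(h_{(2)})&=\varepsilon(h)1_A.\label{eq:I2}
\end{align}
\end{definition}

Given such a $\gamma$, each element $m$ of an object $M\in\YD$
determines a map
\[
\lambda_m:H\to M,\qquad \lambda_m(g)=\sum m\s{0}\,\gamma(g)(m\s{-1}),
\]
which depends $k$-linearly on $m$. (For $M=A$, the coaction in this
formula is $\tilde\rho$.)

\begin{proposition}\label{pr:lambda}
The maps $\lambda_m$ have the following properties:
\begin{enumerate}
\item[\rm(a)] $\lambda_m$ is $H$-colinear;
\item[\rm(b)] if $\rho_M(m)=\sum_ih_i\ot m_i$, then
$m=\sum_i\lambda_{m_i}(h_i)$;
\item[\rm(c)] $f\circ\lambda_m=\lambda_{f(m)}$ for every morphism
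$f:M\to M'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $A$-linearity of $\rho_M$, followed by \eqref{eq:I1}, gives (a):
\[
\rho_M(\lambda_m(g))
=\sum(m\s{-1}\ot m\s{0})\cdot\gamma(g)(m\s{-2})
=\sum g_{(1)}\ot m\s{0}\,\gamma(g_{(2)})(m\s{-1}).
\]
The sum in (b) is $\sum m\s{0}\,\gamma(m\s{-2})(m\s{-1})$, which is $m$
by \eqref{eq:I2}. Part (c) holds because $f$ is $A$-linear and colinear.
\end{proof}

\begin{proposition}\label{pr:unit}
If a total quantum integral exists, then $\eta_N$ is bijective for every
$N\in\MB$.
\end{proposition}

\begin{proof}
Put $t_M(m)=\lambda_m(1_H)$. By (a), $t_M$ maps $M$ into $M\co$, and by
(b) it is the identity on $M\co$. By (c), applied to $\ell_m$,
\begin{equation}\label{eq:t}
t_M(ma)=m\,t_A(a)\qquad(m\in M\co,\ a\in A).
\end{equation}
In particular $t_A:A\to B$ is left $B$-linear, and $t_A(1_A)=1_A$. So
$\theta(n\ot_Ba)=n\,t_A(a)$ defines a map $N\ot_BA\to N$ with
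$\theta\eta_N=\Id$. Taking $m=n\ot_B1_A$ in \eqref{eq:t} gives
$\eta_N\theta=t_{N\ot_BA}$, which is the identity on $(N\ot_BA)\co$.
\end{proof}

\section{The affineness criterion}\label{se:aff}

The surjectivity of $\beta$ enters only through the next lemma. We write
$XA$ for the $A$-submodule generated by a set $X$.

\begin{lemma}\label{le:ext}
Suppose that $\beta$ is surjective. If $M\in\YD$ and $\varphi:H\to M$ is
colinear, then the $A$-module $\varphi(H)A$ is generated by coinvariant
elements.
\end{lemma}

\begin{proof}
The map $u:H\ot A\to H\ot A$, $u(h\ot a)=(h\ot1_A)\cdot a$, is
bijective, with inverse
$v(h\ot a)=\sum S^{-2}(a\s{1})\,h\,S(a\s{-1})\ot a\s{0}$. Indeed, by the
antipode axioms and their images under the algebra map $S^{-2}$,
\begin{align*}
vu(h\ot a)&=\sum S^{-2}(a\s{1})S^{-1}(a\s{2})\,h\,
 a\s{-2}S(a\s{-1})\ot a\s{0}=h\ot a,\\
uv(h\ot a)&=\sum S^{-1}(a\s{1})S^{-2}(a\s{2})\,h\,
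 S(a\s{-2})a\s{-1}\ot a\s{0}=h\ot a.
\end{align*}
Hence $F((h\ot1_A)\cdot a)=\varphi(h)a$ defines an $A$-linear map
$F:H\ot A\to M$ with image $\varphi(H)A$. As $\varphi$ is colinear, the
$A$-linear maps $\rho_MF$ and $(\Id\ot F)(\Delta\ot\Id)$ agree on the
generators $h\ot1_A$. So $F$ is a morphism. Since $\beta$ is surjective,
$H\ot A$ is generated by coinvariant elements, and hence so is its image
under $F$.
\end{proof}

We come to the key step. The kernel below is treated only as an
$A$-submodule of $M$; we never need a coaction on it.

\begin{proposition}\label{pr:ker}
Suppose that a total quantum integral exists and that $\beta$ is
surjective. Then the kernel $K$ of any surjective morphism $f:M\to M'$
is generated as an $A$-module by $K\cap M\co$.
\end{proposition}

\begin{proof}
The maps $\lambda_z$ are colinear, so by Lemma~\ref{le:ext} it suffices
to show that
\[
K=\sum_{z\in K}\lambda_z(H)A.
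\]
Let $z\in K$. By Proposition~\ref{pr:lambda}(c),
$f\circ\lambda_z=\lambda_{f(z)}=0$, so $\lambda_z(H)A\subseteq K$. For
the other inclusion, note that $(\Id\ot f)\rho_M(z)=\rho_{M'}(f(z))=0$.
Since $f$ is surjective, the sequence
\[
H\ot K\longrightarrow H\ot M\longrightarrow H\ot M'\longrightarrow0
\]
is exact. Thus $\rho_M(z)=\sum_ih_i\ot z_i$ with all $z_i\in K$, and
Proposition~\ref{pr:lambda}(b) gives $z=\sum_i\lambda_{z_i}(h_i)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $H$ be any Hopf algebra with bijective antipode over a commutative
ring, and $A$ an $H$-bicomodule algebra with quantum coinvariants $B$.
If a total quantum integral exists and $\beta:A\ot_BA\to H\ot A$ is
surjective, then $-\ot_BA:\MB\to\YD$ is an equivalence, with
quasi-inverse $(-)\co$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:unit}, every $\eta_N$ is bijective. Let
$M\in\YD$. Proposition~\ref{pr:ker}, applied to $M\to0$, gives
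$M=M\co A$, so $\beta_M$ is surjective.

We may therefore apply Proposition~\ref{pr:ker} to $\beta_M$: its kernel
is generated by coinvariant elements. By Proposition~\ref{pr:unit} with
$N=M\co$, each of these generators has the form $n\ot_B1_A$, and then
$n=\beta_M(n\ot_B1_A)=0$. So $\beta_M$ is injective.
\end{proof}

This proves Theorem~\ref{th:MM}. The Galois property and Schneider's
criterion follow, again with no condition on the $k$-module $H$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:main}, $\beta$ is bijective.
\end{corollary}

\begin{proof}
The map $a\mapsto1_H\ot a$ is an isomorphism $A\to(H\ot A)\co$ of right
$B$-modules, with inverse $\varepsilon\ot\Id$. It identifies $\beta$
with $\beta_{H\ot A}$.
\end{proof}

\begin{corollary}\label{co:sch}
Let $H$ have bijective antipode, and let $A$ be a left $H$-comodule
algebra with coinvariants $B$. Suppose that there is a colinear map
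$\varphi:H\to A$ with $\varphi(1_H)=1_A$, and that
$a\ot_Bb\mapsto\sum b\s{-1}\ot ab\s{0}$ maps $A\ot_BA$ onto $H\ot A$.
Then $-\ot_BA$ is an equivalence from $\MB$ to the category
${}^H\mathcal{M}_A$ of relative Hopf modules.
\end{corollary}

\begin{proof}
Give $A$ the trivial right coaction, so that $\YD={}^H\mathcal{M}_A$. As
in \cite{MM}, put $\gamma(g)(h)=\varphi(S^{-1}(h)g)$. Then \eqref{eq:I2}
is immediate, and the right side of \eqref{eq:I1} is
\[
\sum h_{(3)}S^{-1}(h_{(2)})g_{(1)}\ot\varphi(S^{-1}(h_{(1)})g_{(2)})
=\sum g_{(1)}\ot\gamma(g_{(2)})(h).
\]
So Theorem~\ref{th:main} applies.
\end{proof}

\begin{examples}\label{ex}
The hypotheses of Corollary~\ref{co:sch} hold whenever there is a
colinear algebra map $\varphi:H\to A$, because $\beta$ sends
$\sum a\,\varphi(S^{-1}(h_{(2)}))\ot_B\varphi(h_{(1)})$ to $h\ot a$. Two
familiar cases show that they imply neither flatness nor coseparability.

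1. Let $k=\mathbb Z$ and $A=H=\mathbb Z[x]/(2x)$, with $x$ primitive.
Then $B=\mathbb Z$, and $A$ is not flat over $B$. So
Theorem~\ref{th:main} includes cases to which faithfully flat descent
does not apply.

2. Let $k$ be a field and $H=k[x]$, with $x$ primitive. Let
$A=k\langle x,y\rangle/(xy-yx-1)$, with coaction
$x\mapsto x\ot1+1\ot x$, $y\mapsto1\ot y$. Then $B=k[y]$. The
centralizing condition of \cite{CIMZ} is
\[
\sum a\s{0}\,\gamma(ga\s{-2})(ha\s{-1})=\gamma(g)(h)\,a .
\]
If a total integral $\gamma$ satisfied it, all $\gamma(g)(h)$ would
commute with $B$, and $t_A:A\to B$ would be a $B$-bimodule map. This is
impossible, as it would give $1=t_A(xy-yx)=t_A(x)y-y\,t_A(x)=0$.
\end{examples}

\section{Conclusions and outlook}

The two hypotheses of the affineness criterion have separate roles. The
integral shows that the kernel of a surjective morphism is generated by
colinear images of $H$. The surjectivity of $\beta$ allows each such
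image to be replaced by coinvariant generators.

Once the action \eqref{eq:act} is in place, the proof uses only the
coalgebra structure of $H$, the grouplike element $1_H$ and the
bijectivity of $u$. It therefore applies also to Doi-Koppinen modules,
whose affineness criterion is the subject of \cite{MM2}. Let $A$ be a
left $H$-comodule algebra and $C$ a right $H$-module coalgebra with a
grouplike element $e$. Replace the coacting coalgebra $H$ by $C$, the
element $1_H$ by $e$, and \eqref{eq:act} by
$(c\ot m)\cdot a=\sum c\,a\s{-1}\ot ma\s{0}$. The inverse of $u$ becomes
$c\ot a\mapsto\sum c\,S(a\s{-1})\ot a\s{0}$, and the rest of the proof
of Theorem~\ref{th:main} is unchanged.

Our argument does not address the converse question raised in \cite{MM}:
whether, over a field, the equivalence forces a total quantum integral
to exist.

\end{document}
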